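\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Y}{Y_{\bullet}}

\title{On the Newton--Okounkov polygons of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which polygons are Newton--Okounkov bodies of big line bundles on smooth complex projective surfaces, and which are Newton--Okounkov bodies of ample $\bbQ$-divisors. This answers a question of Küronya, Lozovanu and Maclean. All these polygons occur in every birational class of surfaces.

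Only the rightmost side of such a polygon can be irrational, and the rationality of the area turns out to be the only arithmetic constraint on its position. In particular, a quadratic irrational $\mu>0$ is the pseudo-effective threshold of an ample $\bbQ$-divisor along a curve if and only if its conjugate has absolute value greater than $\mu$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface, and let $\Y:S\supset C\supset\{p\}$ be an admissible flag, so that $C$ is an irreducible curve and $p$ is a smooth point of $C$. To an effective $\bbQ$-divisor $F=aC+F'$, where $F'$ does not contain $C$, one assigns the vector
\[
v_{\Y}(F)=\bigl(a,(F'\cdot C)_p\bigr).
\]
The Newton--Okounkov body of a big $\bbQ$-divisor $D$ (see \cite{LM09}, \cite{KK12}) is
\[
\Delta_{\Y}(D)=\overline{\{v_{\Y}(F)\mid F\ge0,\ F\sim_{\bbQ}D\}}.
\]
It is a convex body of area $\vol(D)/2$. The largest first coordinate of its points is the threshold $\mu_C(D)=\sup\{t\mid D-tC\text{ is big}\}$.

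Küronya, Lozovanu and Maclean \cite{KLM12} proved that these bodies are polygons, and described up to translation the polygons that come from $\bbR$-divisors. They then asked which of them come from \emph{rational} divisors \cite[Section 2]{KLM12}. Their toric construction covers, up to translation, the polygons with rational vertices. However, $\mu=\mu_C(D)$ can be a quadratic irrational. Using K3 surfaces they obtained every positive quadratic irrational whose conjugate $\bar\mu$ is greater than $\mu$. They left open which other values occur, and related this problem to the irrationality of Seshadri constants.

To state the answer, consider a convex polygon with nonempty interior
\begin{equation}\label{eq:polygon}
\Delta=\{(t,s)\in\bbR^2\mid \nu\le t\le\mu,\ \alpha(t)\le s\le\beta(t)\},
\end{equation}
where $\alpha\le\beta$ are piecewise linear functions on $[\nu,\mu]$, and the following conditions on it.
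\begin{itemize}
\item[(P1)] $\Delta$ lies in the first quadrant, the slopes of $\alpha$ and $\beta$ are rational, and $\alpha$ is nondecreasing.
\item[(P2)] Every vertex with first coordinate less than $\mu$ is rational.
\item[(P3)] The area of $\Delta$ is rational.
\item[(P4)] If $\nu>0$ then $\alpha(\nu)=\beta(\nu)$. If $\alpha(\nu)>0$ then $\alpha$ is strictly increasing.
\item[(A)] $\nu=0$, the function $\alpha$ vanishes near $0$, $\beta(0)>0$, and the first slope $\beta'(0)$ is an integer.
\end{itemize}

\begin{theorem}\label{main}
Let $\Delta$ be a polygon as in \eqref{eq:polygon}.
\begin{enumerate}
\item $\Delta$ is the Newton--Okounkov body of a big line bundle on a smooth projective surface if and only if it satisfies \textup{(P1)--(P4)}. Big $\bbQ$-divisors give exactly the same polygons.
\item $\Delta$ is the Newton--Okounkov body of an ample $\bbQ$-divisor on a smooth projective surface if and only if it satisfies \textup{(P1)--(P3)} and \textup{(A)}.
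\end{enumerate}
In both cases the curve of the flag can be taken smooth, and the surface can be obtained by blowing up points on any prescribed smooth projective surface.
\end{theorem}

No translation or dilation of $\Delta$ is involved in this statement. For the thresholds it gives the following.

\begin{corollary}\label{cor:mu}
Let $\mu>0$ be a quadratic irrational with conjugate $\bar\mu$. There is a smooth projective surface with an irreducible curve $C$ such that $\mu=\mu_C(D)$
\begin{enumerate}
\item for a big integral divisor $D$, in all cases;
\item for a nef and big $\bbQ$-divisor $D$, if and only if $|\bar\mu|\ge\mu$;
\item for an ample $\bbQ$-divisor $D$, if and only if $|\bar\mu|>\mu$.
\end{enumerate}
\end{corollary}

The closest results since \cite{KLM12} come from OpenAI's proofs of Nagata's conjecture and of the qualitative Nagata--Biran conjecture \cite{Ope26a}, \cite{Ope26b}, and from the accounts and refinements by Tevelev \cite{Tev26}, Bruce \cite{Bru26} and Ito \cite{Ito26}. In particular, \cite{Tev26} computes the pseudo-effective cone of a very general weighted blow-up of the plane when the ratio of the weights exceeds $9$ (see also \cite[Appendix C]{Ito26}). This gives particular triangles and trapezoids with an irrational side, and it already implies the first item of Corollary \ref{cor:mu} for $\bbQ$-divisors. We use the interpolation method of these papers in one step of the proof. Since we need it for trapezoids that are not similar to rational ones, we prove the required statement in full.

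Section \ref{sec:necessary} shows that the conditions are necessary. In section \ref{sec:rational} we construct the rational polygons that end in a single rightmost vertex. Toric surfaces would in general give divisors that are neither integral nor ample, so we work with two fibres of a pencil instead. Section \ref{sec:interpolation} contains the interpolation statement. In section \ref{sec:vertical} we use it to cut a Newton--Okounkov polygon along a vertical line, which completes the proof of Theorem \ref{main}. Corollary \ref{cor:mu} is deduced in section \ref{sec:quadratic}.

\section{Polygons of rational divisors}\label{sec:necessary}

Fix a big $\bbQ$-divisor $D$ and an admissible flag $\Y:S\supset C\supset\{p\}$. Let $\mu=\mu_C(D)$, and for $0\le t\le\mu$ write $D-tC=P_t+N_t$ for the Zariski decomposition. Let $\nu$ be the coefficient of $C$ in $N_0$. By \cite[Theorem 6.4]{LM09}, the body $\Delta_{\Y}(D)$ is given by \eqref{eq:polygon} with
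\begin{equation}\label{eq:LM}
\alpha(t)=(N_t\cdot C)_p,\qquad \beta(t)=\alpha(t)+P_t\cdot C .
\end{equation}
On $[\nu,\mu]$ the divisor $N_t$ is nondecreasing and does not contain $C$ \cite[Proposition 2.1]{KLM12}.

\begin{proposition}\label{necessary}
The polygon $\Delta_{\Y}(D)$ satisfies \textup{(P1)--(P4)}. If $D$ is ample, it also satisfies \textup{(A)}.
\end{proposition}

\begin{proof}
Conditions (P1) and (P2) are \cite[Theorem B and Proposition 2.2]{KLM12}, and (P3) holds because $\vol(D)=P_0^2$ is rational.

If $\nu>0$ then $P_\nu=P_0$ is orthogonal to $C$, so $\alpha(\nu)=\beta(\nu)$. If $\alpha(\nu)>0$, some component $E$ of $N_\nu$ passes through $p$. For $t>\nu$ we have $P_t\cdot E=P_\nu\cdot E=0$, and hence
\[
(N_t-N_\nu)\cdot E=-(t-\nu)\,C\cdot E<0 .
\]
Thus $E$ is a component of the effective divisor $N_t-N_\nu$, and $\alpha(t)>\alpha(\nu)$. As $\alpha$ is convex, it is strictly increasing.

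If $D$ is ample then $N_t=0$ for small $t$. So $\nu=0$, and near $0$ we have $\alpha(t)=0$ and $\beta(t)=D\cdot C-tC^2$.
\end{proof}

\begin{remark}\label{translation}
Suppose that $D$ is nef and big, and that $N$ is an effective $\bbQ$-divisor with $D\cdot N=0$. By the Hodge index theorem, $D$ and $N$ are the positive and negative parts of $D+N$. Therefore $\Delta_{\Y}(D+N)=\Delta_{\Y}(D)+v_{\Y}(N)$.
\end{remark}

Two kinds of blow-ups will be used, one for ample divisors and one for integral divisors. A \emph{cluster} of length $e$ on a smooth surface is a subscheme $Z$ of one of the following types. It is \emph{reduced} if it consists of $e$ distinct points, and \emph{punctual} if it is supported at one point and has ideal $(u^e,v)$ in suitable local coordinates. To \emph{blow up} $Z$ means to blow up its $e$ points; in the punctual case these are the first $e$ infinitely near points of the germ $v=0$.

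Let $\pi$ be this blow-up. We call the sum $G$ of the total transforms of the $e$ exceptional curves the \emph{exceptional divisor} of $Z$. Then $G^2=-e$, and $\pi_*\cO(-mG)=I_Z^m$ has colength $e\binom{m+1}{2}$. If $Z$ lies on a smooth curve $B$, the strict transform of $B$ is $\pi^*B-G$.

In the punctual case $G=R_1+2R_2+\dots+eR_e$, where the $R_i$ are the irreducible exceptional curves in the order of their creation. We call $R_1,\dots,R_{e-1}$ the \emph{inner curves}. They are orthogonal to $G$ and to all pullbacks, so they do not meet the strict transform of $B$. The order of vanishing along $R_e$ is the monomial valuation with weights $1$ and $e$ on $u$ and $v$, whence
\begin{equation}\label{eq:last-curve}
\pi_*\cO(-emR_e)=I_Z^m .
\end{equation}

\section{Rational vertices}\label{sec:rational}

The lower boundary of a Newton--Okounkov polygon is governed by the connected component of $N_t$ through $p$, and the upper boundary by the components that meet $C$ elsewhere \cite[Proposition 3.3]{RS19}. We shall place one component of each kind in a fibre of a pencil, so that the two boundaries can be prescribed independently.

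\begin{lemma}\label{pencil}
Every smooth projective surface has a blow-up $S_1$ with a fibration over $\bbP^1$, two distinct smooth fibres $E_1,E_1'$, a point $p\in E_1$ and an ample divisor $H$ with the following property. For every $m\gg0$ there is a smooth irreducible curve $C_1\in|mH|$ with $C_1|_{E_1}=mp$.
\end{lemma}

\begin{proof}
All members of a general pencil in a sufficiently ample linear system are integral. Blowing up its base points gives a fibration $S_1\to\bbP^1$ with integral fibres and a section $\Sigma$. Choose smooth fibres $E_1\ne E_1'$ and let $p=\Sigma\cap E_1$. Since $\Sigma$ is relatively ample, $H=\Sigma+aE_1$ is ample for $a\gg0$, and $H|_{E_1}\sim p$.

For $m\gg0$ the divisor $mH-E_1$ is very ample and has no $H^1$. So there is a section $\sigma_0$ of $mH$ that cuts out $mp$ on $E_1$. Let $\eta$ be an equation of $E_1$ and $\sigma$ a general section of $mH-E_1$. The curve $C_1=\{\sigma_0+\eta\sigma=0\}$ is smooth at $p$ because $\sigma(p)$ is general, and it is smooth elsewhere by Bertini's theorem. It is connected because it is ample.
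\end{proof}

\begin{proposition}\label{rational}
Let $\Delta$ be a polygon with rational vertices and $\alpha(\mu)=\beta(\mu)$ that satisfies \textup{(P1)} and \textup{(P4)}, and let $S$ be a smooth projective surface. Then $\Delta$ is the Newton--Okounkov body of a big integral divisor on a blow-up of $S$. If $\Delta$ satisfies \textup{(A)}, it is also the Newton--Okounkov body of an ample $\bbQ$-divisor on a blow-up of $S$. In both cases the curve of the flag is smooth.
\end{proposition}

\begin{proof}
We treat the two statements together, and refer to them as the integral case and the ample case. All clusters will be punctual in the integral case and reduced in the ample case.

\smallskip
\emph{Step 1: the numerical data.}
Let $(x_0,y_0)$ be the lower leftmost vertex of $\Delta$, which is the origin in the ample case. For the rest of the proof, $\alpha,\beta:[0,\mu]\to\bbR$ describe the translated polygon $\Delta_0=\Delta-(x_0,y_0)$. Let $n$ be a common denominator of $x_0$, $y_0$ and the coordinates of the vertices of $\Delta_0$.

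In the ample case put $c=-\beta'(0)$. In the integral case choose $c\in n\bbZ$ with $c<-\beta'(0)$. Set
\[
\gamma(t)=\beta(0)-ct-\beta(t).
\]
Both $\alpha$ and $\gamma$ are convex and nondecreasing, and they vanish at $0$.

Let $0\le t_1<\dots<t_{l+1}=\mu$ be such that $\alpha$ vanishes on $[0,t_1]$ and has slope $s_j$ on $[t_j,t_{j+1}]$, with $0<s_1<\dots<s_l$. If $\alpha=0$ this means $l=0$ and $t_1=\mu$. For a positive integer $m$ put
\[
\delta_j=m^2/s_j\quad(1\le j\le l),\qquad \delta_{l+1}=0,\qquad
e_k=\delta_{k-1}-\delta_k\quad(2\le k\le l+1).
\]
Define $l',t_j',s_j',\delta_j',e_k'$ in the same way from $\gamma$. In the ample case $t_1,t_1'>0$, while in the integral case $t_1'=0$.

Take $S_1$ as in Lemma \ref{pencil}. Choose $m\in n\bbZ$ so divisible that all $m/s_j$ and $m/s_j'$ belong to $n\bbZ$. Then all $e_k$ and $e_k'$ are positive multiples of $mn$. We also take $m$ so large that $C_1$ exists, that its genus exceeds $h^1(\cO_{S_1})$, and that $e_0=m^2H^2-c$ is positive.

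\smallskip
\emph{Step 2: the surface.}
Let $\pi:X\to S_1$ be the blow-up of the following pairwise disjoint clusters:
\begin{itemize}
\item one of length $e_0$ on $C_1\setminus(E_1\cup E_1')$, with exceptional divisor $G_0$;
\item for $2\le k\le l+1$, one of length $e_k$ on $E_1\setminus C_1$, with exceptional divisor $G_k$;
\item for $2\le k\le l'+1$, one of length $e_k'$ on $E_1'\setminus C_1$, with exceptional divisor $G_k'$.
\end{itemize}
The strict transforms $C,E,E'$ of $C_1,E_1,E_1'$ satisfy $C^2=c$ and $C\cdot E=C\cdot E'=m$, and $E$ meets $C$ only at $p$. We use the flag $\Y:X\supset C\supset\{p\}$.

For $0\le t\le\mu$, writing $x_+=\max(x,0)$, define
\begin{align*}
A_t&=\frac1m\Bigl(\alpha(t)E+\sum_{k\ge2}\bigl(\alpha(t)-\alpha(t_k)\bigr)_+G_k\Bigr)\\
&=\frac1m\Bigl(\alpha(t)\pi^*E_1-\sum_{k\ge2}\alpha\bigl(\min(t,t_k)\bigr)G_k\Bigr).
\end{align*}
This divisor is effective and nondecreasing in $t$. Its intersection numbers are
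\begin{equation}\label{eq:At}
A_t\cdot C=\alpha(t),\qquad
A_t\cdot G_k=\frac{e_k}{m}\,\alpha\bigl(\min(t,t_k)\bigr),\qquad
A_t\cdot E=-m(t-t_1)_+
\end{equation}
for $k\ge2$. The first two are immediate. For the third, note that $A_t\cdot E=-\sum_{k\ge2} A_t\cdot G_k$ vanishes on $[0,t_1]$, and that on $[t_j,t_{j+1}]$ it has slope
\[
-\frac{s_j}{m}\sum_{k>j}e_k=-\frac{s_j\delta_j}{m}=-m .
\]
Define $A_t'$ in the same way from $\gamma$, $E'$ and the $G_k'$, and put
\[
N_t=A_t+A_t',\qquad D=\mu C+N_\mu,\qquad P_t=(\mu-t)C+N_\mu-N_t .
\]

\smallskip
\emph{Step 3: the polygon.}
We claim that $D-tC=P_t+N_t$ is the Zariski decomposition. By \eqref{eq:At},
\begin{equation}\label{eq:Pt}
P_t\cdot E=m(t_1-t)_+,\qquad
P_t\cdot G_k=\frac{e_k}{m}\bigl(\alpha(t_k)-\alpha(t)\bigr)_+\quad(k\ge2),
\end{equation}
and the analogous formulas hold for $E'$ and $G_k'$. The class of $P_t$ is a combination of pullbacks and exceptional divisors of clusters. So $P_t$ has degree $0$ on all inner curves, and degree $(P_t\cdot G_k)/e_k$ on every other component of $G_k$; likewise for $G_k'$. Since $\alpha(\mu)=\beta(\mu)$, we also have
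\begin{equation}\label{eq:PtC}
P_t\cdot C=c(\mu-t)+\alpha(\mu)-\alpha(t)+\gamma(\mu)-\gamma(t)=\beta(t)-\alpha(t).
\end{equation}

Thus $P_t$ is effective and has nonnegative degree on each of its components, so it is nef. By \eqref{eq:Pt} it is orthogonal to every component of $N_t$. The divisor $A_t$ is either zero or supported in the fibre $\pi^*E_1$ without containing $G_{l+1}$, and similarly for $A_t'$. Hence the support of $N_t$ is negative definite by Zariski's lemma, and the claim follows.

For $0<t<\mu$ we have $P_t^2\ge(\mu-t)P_t\cdot C>0$, while $P_\mu=0$. So $D=P_0$ is nef and big, and $\mu_C(D)=\mu$. Finally $(N_t\cdot C)_p=\alpha(t)$, so \eqref{eq:LM} and \eqref{eq:PtC} give $\Delta_{\Y}(D)=\Delta_0$.

\smallskip
\emph{Step 4: the ample case.}
Choose the points $q_1,\dots,q_{e_0}$ blown up on $C_1$ to be very general. The image of $\Pic(S_1)$ in $\Pic(C_1)$ is a countable union of translates of a proper abelian subvariety of $\Pic^0(C_1)$. The differences of points of $C_1$ generate $\Pic^0(C_1)$, and so do their multiples by any fixed positive integer. It follows that no nonzero effective divisor supported on the $q_i$ has its class in this image. As $C_1$ is ample, every other curve on $S_1$ meets it outside the $q_i$, and its strict transform meets $C$.

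Consequently every irreducible curve on $X$ is either one of $C,E,E'$, or a component of some $G_k$ or $G_k'$ with $k\ge2$, or a curve that meets $C$ and is not a component of $D$. The divisor $D$ is positive on the curves of the last kind. It is positive on the others by \eqref{eq:Pt} and \eqref{eq:PtC}, because $\beta(0)$, $t_1$, $t_1'$ and the numbers $\alpha(t_k)$, $\gamma(t_k')$ for $k\ge2$ are positive. By the Nakai--Moishezon criterion $D$ is ample.

\smallskip
\emph{Step 5: the integral case.}
Choose $y_1\in\frac1n\bbZ$ with $y_1\ge0$ and
\[
\alpha(\mu)+y_0+\gamma(\mu)+y_1\in m\bbZ,
\]
and put $N=x_0C+\frac{y_0}{m}E+\frac{y_1}{m}E'$. We have $D\cdot E'=0$ because $t_1'=0$. By (P4), $D\cdot C=0$ if $x_0>0$, and $D\cdot E=0$ if $y_0>0$. So $D\cdot N=0$. Now
\begin{align*}
D+N\sim_\bbQ{}&(\mu+x_0)\,m\,\pi^*H+\frac{\alpha(\mu)+y_0+\gamma(\mu)+y_1}{m}\,\pi^*E_1\\
&-(\mu+x_0)G_0-\sum_{k\ge2}\frac{\alpha(t_k)+y_0}{m}G_k-\sum_{k\ge2}\frac{\gamma(t_k')+y_1}{m}G_k' .
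\end{align*}
The first line is integral. In the second line, the coefficient of each exceptional divisor becomes an integer when multiplied by the length of its cluster, because $n\mid e_0$ and $mn\mid e_k,e_k'$. Therefore only inner curves appear with fractional coefficients.

Rounding these coefficients up gives an integral divisor $L\sim_\bbQ D+N+R$, where $R$ is effective and supported on inner curves. Since $D\cdot R=0$ and $R$ does not meet $C$, Remark \ref{translation} gives
\[
\Delta_{\Y}(L)=\Delta_0+v_{\Y}(N+R)=\Delta_0+(x_0,y_0)=\Delta. \qedhere
\]
\end{proof}

\section{Interpolation on trapezoids}\label{sec:interpolation}

In this section we fix a positive integer $r$ and one of the two types of clusters. All clusters have this type and length $r$. A finite-dimensional space $V$ of holomorphic functions, or of sections of a line bundle, on a complex surface is called \emph{$m$-free} if there is a cluster $Z$ such that no nonzero element of $V$ lies in $I_Z^m$. Subspaces of $m$-free spaces are $m$-free.

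For a polygon $P\subset\bbR^2$, let $M(P)$ be the span of the monomials $z^jy^i$ with $(j,i)\in P\cap\bbZ^2$, regarded as functions on the torus $T=(\bbC^*)^2$.

\begin{proposition}\label{trapezoid}
Let $P$ be a convex polygon of area $A>0$ such that the length of its vertical slice at $t$ is a nonconstant affine function of $t$. Let $r$ be large enough in terms of $P$, and put $w=\sqrt{2A/r}$. Then $M(kP)$ is $m$-free for all positive integers $k,m$ with $m>kw$.
\end{proposition}

The vertices of $P$ are arbitrary real points. The method of proof is that of \cite{Ope26a}, \cite{Ope26b}, as explained in \cite{Tev26} and \cite{Ito26}: one alternates compressions of polygons with real shears obtained from a nodal curve.

Say that $V$ \emph{degenerates into} a space $V_0$ of functions on $T$ if there are linearly independent $f_1,\dots,f_N\in V_0$ with the following property. For each relatively compact open set $\Omega\subset T$, there are open embeddings $\Phi_\lambda$ of $\Omega$ into the domain of $V$ and bases $f_{1,\lambda},\dots,f_{N,\lambda}$ of $V$, for $\lambda=1,2,\dots$, such that $f_{i,\lambda}\circ\Phi_\lambda\to f_i$ uniformly on $\Omega$.

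In this situation, if $V_0$ is $m$-free then so is $V$. Indeed, take a cluster $Z$ that works for $V_0$, and $\Omega$ containing it. The $f_i$ are independent modulo $I_Z^m$, and so are the $f_{i,\lambda}\circ\Phi_\lambda$ for large $\lambda$. Hence $\Phi_\lambda(Z)$ works for $V$.

We write $P\preceq Q$ if, for all $k$ and $m$, the space $M(kP)$ is $m$-free whenever $M(kQ)$ is. This relation is transitive, and $P\preceq g(P)$ for every $g\in\GL_2(\bbZ)$. The \emph{vertical compression} of $P$ is obtained by sliding each vertical slice until its lower end lies on the horizontal axis. The \emph{horizontal compression} is defined symmetrically. Both preserve the area.

\begin{lemma}\label{compression}
If $Q$ is the vertical or horizontal compression of $P$, then $P\preceq Q$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the vertical case. The space $M(kP)$ has a basis of functions $z^jy^{i_j}(y-1)^b$ with $0\le b\le n_j$, where $n_j$ is at most the length of the slice of $kP$ at $j$. Substitute $1+\varepsilon y$ for $y$, divide by $\varepsilon^b$, and let $\varepsilon\to0$. The limits are the distinct monomials $z^jy^b\in M(kQ)$.
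\end{proof}

For positive real numbers $h,d,\sigma$ with $\sigma h\le d$, put
\[
R(h,d,\sigma)=\{(t,s)\mid 0\le t\le h,\ 0\le s\le d-\sigma t\}.
\]
The next lemma provides the shears. The idea of varying the weights of the two branches of a node goes back to \cite{CFKLRS17}. As in \cite{Ope26a}, \cite{Tev26} and \cite{Bru26}, we expand along a smooth curve that is about to become nodal.

\begin{lemma}\label{shear}
Let $a\ge3$ be an integer with $a\sigma\ge2$, and let $0<\theta<1$. Put $\ell(t)=a(d-a\sigma t)$. Then
\[
R(h,d,\sigma)\preceq R_\theta:=\{(t,s)\mid 0\le t\le h/a,\ -\theta\,\ell(t)\le s\le(1-\theta)\,\ell(t)\},
\]
and the two polygons have the same area.
\end{lemma}

\begin{proof}
The equality of the areas is clear. Consider the irreducible polynomial $g=y^2-z^2-z^a$. Near the origin of $\bbC^2$ we have $g=x_1x_2$ in the local coordinates
\[
x_1=y+z\rho(z),\qquad x_2=y-z\rho(z),\qquad \rho(z)=\sqrt{1+z^{a-2}} .
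\]
Fix $k$, let $J=\lfloor kh/a\rfloor$, and for $0\le j\le J$ define spaces of polynomials
\begin{align*}
U_j&=\langle z^by^i\mid b<a,\ \sigma b+i\le kd-a\sigma j\rangle,\\
V&=\langle z^by^i\mid b<a(J+1),\ \sigma b+i\le kd\rangle .
\end{align*}
Then $V$ contains $M(kR(h,d,\sigma))$. If $z$ and $y$ are given weights $\sigma$ and $1$, no term of $g$ has larger weight than $z^a$. So division by $g-q$ with respect to $z$ gives
\begin{equation}\label{eq:expansion}
V=\bigoplus_{j=0}^J(g-q)^jU_j\qquad\text{for every }q\in\bbC .
\end{equation}
We shall show that $V$, as a space of functions on $\bbC^2$, degenerates into $M(kR_\theta)$. This suffices: $V$ is invariant under translations of $\bbC^2$, so a cluster that works for it can be moved into $T$.

\smallskip
\emph{Orders along the branches.}
Fix $j$, and put $\ell_j=a(kd-a\sigma j)=k\,\ell(j/k)$. A nonzero $u\in U_j$ is not divisible by $g$, so its norm $u(z,z\rho)\,u(z,-z\rho)$ is a nonzero polynomial in $z$. Its degree is at most the maximum of $2b+ai$ over the monomials $z^by^i$ of $u$, and $2b+ai\le a(\sigma b+i)\le\ell_j$. Hence the orders $i_1$ and $i_2$ of $u$ on the branches $x_2=0$ and $x_1=0$ satisfy $i_1+i_2\le\ell_j$.

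From now on give $x_1$ and $x_2$ the weights $\theta$ and $1-\theta$. The weight of a power series is the least weight of its monomials. A power series congruent to $u$ modulo $x_1x_2$ contains $x_1^{i_1}$ and $x_2^{i_2}$, so its weight is at most
\begin{equation}\label{eq:weight}
\min\bigl(\theta i_1,(1-\theta)i_2\bigr)\le\theta(1-\theta)\,\ell_j .
\end{equation}

\smallskip
\emph{A good basis.}
Consider tuples $u_1(q),\dots,u_N(q)\in U_j\otimes\bbC[q]$ whose values at $q=0$ form a basis of $U_j$. Let $\hat u_i$ be the power series in $x_1,x_2$ obtained by substituting $x_1x_2$ for $q$, and let $\omega_i$ be its weight. By \eqref{eq:weight} the $\omega_i$ lie in a finite set, so we can choose the tuple with $\sum\omega_i$ maximal.

Let $\psi_i(\xi)$ be the Laurent polynomial obtained from the part of weight $\omega_i$ of $\hat u_i$ by setting $x_1=\xi$, $x_2=\xi^{-1}$. The monomial $x_1^{b_1}x_2^{b_2}$ has weight $\theta(b_1-b_2)+b_2$. So this substitution is injective on forms of a fixed weight, and $\psi_i$ involves only powers $\xi^b$ with $\theta b\equiv\omega_i\pmod\bbZ$. By \eqref{eq:weight}, the monomials of weight $\omega_i$ have $b_1\le(1-\theta)\ell_j$ and $b_2\le\theta\ell_j$. Hence the exponents of $\psi_i$ lie in $[-\theta\ell_j,(1-\theta)\ell_j]$.

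The $\psi_i$ are linearly independent. Otherwise there is a nontrivial relation $\sum c_i\psi_i=0$ in which all the $\omega_i$ with $c_i\ne0$ are congruent modulo $\bbZ$. Say $c_1\ne0$ and $\omega_1$ is the largest of them. Replacing $u_1$ by $\sum_{c_i\ne0} c_iq^{\omega_1-\omega_i}u_i$ keeps a basis at $q=0$ and increases $\omega_1$, which contradicts maximality.

\smallskip
\emph{The degeneration.}
For real numbers $0<\varepsilon\ll q\ll1$, embed a given relatively compact subset of $T$, with coordinates $(\zeta,\xi)$, near the origin by
\[
x_1=q^{\theta}\xi,\qquad x_2=\frac{q+\varepsilon\zeta}{q^{\theta}\xi}.
\]
Then $g-q$ pulls back to $\varepsilon\zeta$. By \eqref{eq:expansion}, the polynomials $\varepsilon^{-j}q^{-\omega_i}(g-q)^ju_i(q)$, taken for all $j$ and $i$, form a basis of $V$. As $\varepsilon\to0$, their pullbacks converge to
\[
\zeta^j\,q^{-\omega_i}\,\hat u_i\bigl(q^\theta\xi,\,q^{1-\theta}\xi^{-1}\bigr),
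\]
and as $q\to0$ these converge to $\zeta^j\psi_i(\xi)$. The limits are linearly independent elements of $M(kR_\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trapezoid}]
Compressing $P$ vertically and then horizontally gives a polygon $R(h,d,\sigma)$. We first reduce to the case $\sigma h=d$, in which it is a triangle.

Suppose that $\sigma h<d$, and choose $a$ as in Lemma \ref{shear}. One diagonal of the trapezoid $R_\theta$ has slope
\[
\frac ah\bigl(\theta\,\ell(0)+(1-\theta)\,\ell(h/a)\bigr).
\]
Since $\ell(0)\ne\ell(h/a)$, we can choose $\theta$ so that this slope is rational. An element of $\GL_2(\bbZ)$ then makes the diagonal vertical. The vertical compression of a convex quadrilateral with a vertical diagonal is a triangle with a side on the horizontal axis, and its horizontal compression has the required form. None of these choices depends on $r$.

So assume that $\sigma h=d$, hence $hd=2A=rw^2$, and choose $a$ as in Lemma \ref{shear} for this triangle. Suppose that $r\ge a^2\sigma$, which means $rw\ge ad$. Since $h/a<ad$, there are an integer $b$ and a number $\theta\in(0,1)$ with
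\[
rw=bh/a+\theta ad .
\]
The map $(t,s)\mapsto(t,s+bt)$ takes $R_\theta$ to the triangle with vertices
\[
(0,-\theta ad),\qquad (0,ad-\theta ad),\qquad (h/a,\,rw-\theta ad).
\]
This triangle has area $rw^2/2$, and its projection to the vertical axis has length $rw$. Compressing it horizontally and then vertically, we obtain $P\preceq R(w,rw,r)$.

It remains to see that $M(kR(w,rw,r))$ is $m$-free for $m>kw$. This space is spanned by the $z^jy^i$ with $i,j\ge0$ and $rj+i\le rkw$. Take the cluster with ideal $(z-1,F(y))$, where $F=y^r-1$ in the reduced case and $F=(y-1)^r$ in the punctual case. Write a nonzero element of the space as $f=(z-1)^jf_1$ with $f_1(1,y)\ne0$. Then $j\le kw$ and $\deg f_1(1,y)\le r(kw-j)$. If $f$ belonged to $(z-1,F)^m$, then $F^{m-j}$ would divide $f_1(1,y)$, and this would give $m\le kw$.
\end{proof}

\section{Vertical sides}\label{sec:vertical}

Imposing a very general cluster on a linear series removes the rightmost part of its polygon, and Proposition \ref{trapezoid} lets us say exactly which part.

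\begin{proposition}\label{cut}
Let $D$ be a big $\bbQ$-divisor on $S$, let $\Y:S\supset C\supset\{p\}$ be an admissible flag, and write $\Delta=\Delta_{\Y}(D)$ as in \eqref{eq:polygon}. Let $\tau\in(\nu,\mu)$ be a real number such that $\Delta\cap\{t\ge\tau\}$ has rational area and $\beta-\alpha$ is affine and nonconstant on $[\tau,\mu]$.

Then there are a blow-up $\pi:\tilde S\to S$, which is an isomorphism near $C$, and a big $\bbQ$-divisor $\tilde D$ on $\tilde S$ such that
\[
\Delta_{\Y}(\tilde D)=\Delta\cap\{t\le\tau\}.
\]
If $D$ is integral, $\tilde D$ can be taken integral. If $D$ is ample, $\tilde D$ can be taken to be an ample $\bbQ$-divisor.
\end{proposition}

\begin{proof}
Let $P=\Delta\cap\{t\ge\tau\}$, and let $A$ be its area. Choose a large integer $W$ such that $r=W^2/(2A)$ is an integer to which Proposition \ref{trapezoid} applies. Then $w=\sqrt{2A/r}=W/r$ is rational. Fix either type of clusters.

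Let $k$ be such that $kD$ is integral, and let $V_k\subset H^0(S,kD)$ be the space of sections that vanish to order at least $k\tau$ along $C$. We use the degeneration to initial monomials, as in \cite{Ito13}. Take coordinates $(z,y)$ at $p$ with $C=\{z=0\}$, and trivialize $kD$ near $p$. The space $V_k$ has a basis whose elements have distinct values $(j,i)\in kP$ under $v_{\Y}$. For such an element $f$ and a fixed $b\gg0$, the function $\varepsilon^{-bj-i}f(\varepsilon^bz,\varepsilon y)$ converges to a nonzero multiple of $z^jy^i$ as $\varepsilon\to0$. So $V_k$ degenerates into $M(kP)$, and it is $m$-free for $m>kw$.

The clusters of the given type and length $r$ in $S\setminus C$ form an irreducible variety. The colength of $I_Z^m$ is constant on it, so the condition that $V_k$ has no nonzero element in $I_Z^m$ is open. Hence a very general cluster $Z$ satisfies this condition for all $k$ and all $m>kw$. Let $\pi$ be its blow-up, let $G$ be its exceptional divisor, and put
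\[
\tilde D=\pi^*D-wG .
\]

For divisible $k$, the sections of $k\tilde D$ are the sections of $kD$ that lie in $I_Z^{kw}$. Therefore $\Delta_{\Y}(\tilde D)\subset\Delta$, and counting conditions gives
\begin{equation}\label{eq:volume}
\vol(\tilde D)\ge\vol(D)-rw^2=\vol(D)-2A>0 .
\end{equation}
Suppose that $\mu_C(\tilde D)>\tau$. Then $\tilde D-tC-\varepsilon G$ is big for some rational $t>\tau$ and $\varepsilon>0$. For suitable $k$ this gives a nonzero element of $V_k$ in $I_Z^{k(w+\varepsilon)}$, contrary to the choice of $Z$. So $\Delta_{\Y}(\tilde D)\subset\Delta\cap\{t\le\tau\}$. By \eqref{eq:volume} the area of the first convex body is at least that of the second, and they coincide.

If $D$ is integral, use a punctual cluster, with last exceptional curve $R_r$. By \eqref{eq:last-curve}, the integral divisor $\pi^*D-WR_r$ has the same sections as $\tilde D$ in divisible degrees. The two divisors agree near $C$, so they have the same polygon.

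If $D$ is ample, use a reduced cluster. Let $\epsilon_r$ be the Seshadri constant of $D$ at $r$ very general points, that is, the largest $\epsilon$ for which $\pi^*D-\epsilon G$ is nef. By Küchle's theorem \cite[Theorem 1.1]{Kuc96}, $r\epsilon_r^2\to D^2$ as $r\to\infty$. Since $rw^2=2A<D^2$, we have $0<w<\epsilon_r$ when $W$ is large. Then $\tilde D$ lies strictly between the nef divisors $\pi^*D$ and $\pi^*D-\epsilon_rG$, so it has positive degree on every curve. As $\tilde D^2>0$, it is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Proposition \ref{necessary}. Conversely, let $\Delta$ satisfy (P1)--(P4), and note that (A) implies (P4). By (P1) and (P2), on an interval $[t_*,\mu]$ with $t_*<\mu$ rational, $\alpha$ and $\beta$ are affine functions with rational coefficients. If $\alpha(\mu)=\beta(\mu)$, then all vertices are rational and Proposition \ref{rational} applies.

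Assume that $\alpha(\mu)<\beta(\mu)$, and extend $\alpha$ and $\beta$ affinely beyond $\mu$. If $\mu$ is rational, put $\mu_1=\mu$. Otherwise choose a rational $\mu_1>\mu$ with $\alpha(\mu_1)<\beta(\mu_1)$. To the right of $\mu_1$, change the slope of $\beta$ to a rational number smaller than the last slopes of both $\alpha$ and $\beta$. The two graphs then meet at a rational abscissa $\mu_2>\mu_1$.

The resulting polygon $\Delta'$ over $[\nu,\mu_2]$ satisfies the hypotheses of Proposition \ref{rational}, and it satisfies (A) if $\Delta$ does. So $\Delta'$ is the polygon of a big integral divisor, respectively of an ample $\bbQ$-divisor, on a blow-up of the prescribed surface. By Proposition \ref{cut} with $\tau=\mu_1$, the same is true of $\Delta'\cap\{t\le\mu_1\}$. This finishes the proof if $\mu$ is rational.

If $\mu$ is irrational, then $\beta-\alpha$ is not constant on $[t_*,\mu_1]$, since otherwise the area of $\Delta$ would be irrational. Moreover, $\Delta'\cap\{\mu\le t\le\mu_1\}$ has rational area by (P3). A second application of Proposition \ref{cut}, with $\tau=\mu$, gives $\Delta$.
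\end{proof}

\section{Quadratic irrationals}\label{sec:quadratic}

The restriction on the conjugate of $\mu$ comes from the concavity of $\beta-\alpha$.

\begin{proof}[Proof of Corollary \ref{cor:mu}]
Put $t_0=(\mu+\bar\mu)/2$. It is the only rational number for which $(\mu-t_0)^2$ is rational.

Suppose that $\mu=\mu_C(D)$ for a nef and big $\bbQ$-divisor $D$, so that $\nu=0$. As in the previous proof, $\beta-\alpha$ is a nonconstant affine function with rational coefficients near $\mu$, and it is positive at $\mu$. The rationality of the area forces
\[
\beta(t)-\alpha(t)=\lambda(t-t_0)
\]
near $\mu$, for some rational $\lambda\neq0$. If $\lambda<0$ then $t_0>\mu$, that is, $\bar\mu>\mu$. If $\lambda>0$, concavity gives
\[
0\le D\cdot C=\beta(0)-\alpha(0)\le-\lambda t_0 .
\]
Thus $t_0\le0$, that is, $\bar\mu\le-\mu$, and the inequality is strict if $D$ is ample.

Conversely, put $\nu=t_0$ if $0<t_0<\mu$, and $\nu=0$ otherwise. The polygon
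\[
\Delta=\{(t,s)\mid\nu\le t\le\mu,\ 0\le s\le|t-t_0|\}
\]
has area $\frac12\bigl|(\mu-t_0)^2-(\nu-t_0)^2\bigr|$ and satisfies (P1)--(P4). By Theorem \ref{main} it is the polygon of a big integral divisor $D$, which proves the first item.

If $|\bar\mu|\ge\mu$, then $\Delta$ contains the origin. Let $D=P+N$ be the Zariski decomposition. By Remark \ref{translation}, $\Delta_{\Y}(P)=\Delta-v_{\Y}(N)$. This polygon lies in the first quadrant, so $v_{\Y}(N)=0$ and $\mu_C(P)=\mu$.

Finally, if $|\bar\mu|>\mu$ then $t_0\notin[0,\mu]$. In that case $\Delta$ satisfies (A), and it is the polygon of an ample $\bbQ$-divisor.
\end{proof}

For instance, $(\sqrt5-1)/2$ is the threshold of an ample $\bbQ$-divisor. The number $\sqrt2$ is the threshold of a nef and big $\bbQ$-divisor but of no ample one. The number $(\sqrt5+1)/2$ is the threshold of a big line bundle but of no nef and big $\bbQ$-divisor.

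\begin{remark}
Theorem \ref{main} describes the polygons of ample \emph{line bundles} only up to rational dilation. For such a bundle $L$, the numbers $\beta(0)=L\cdot C$ and $L^2$ are integers. We do not know whether these two further conditions are sufficient.
\end{remark}

\end{document}
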